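\documentclass[11pt]{article}

\usepackage[margin=1.1in,a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\osc}[1]{\Vert #1\Vert_{\mathrm{osc}}}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Polylogarithmic Convergence of a Multi-Temperature\\ Sinkhorn Algorithm for Log-Concave Sources}
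\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider optimal transport with quadratic cost from a log-concave measure on $\R^d$ to an arbitrary target, with entropic regularization $\lambda$. In this setting Sinkhorn's algorithm needs of the order of $1/\lambda$ iterations, and its accelerated variants still need a power of $1/\lambda$. We show that this dependence disappears when Gibbs kernels at several temperatures are combined. For a target with $N$ equal atoms and for every $\lambda\ge0$, including $\lambda=0$, we compute the optimal potential to uniform accuracy $\eps$ with $O((d+\log(N/\eps))^8)$ kernel applications; here $\lambda,\eps\le1$ are measured in units of the cost. Nothing is assumed about the positions of the atoms. For a Gaussian source the bound does not depend on $d$. The algorithm is a multigrid method in which the temperature replaces the mesh size. Its analysis rests on a regularity theory that is uniform in the target: up to logarithmic factors, the inverse Hessian of the semi-dual objective and the optimal potential are both Lipschitz functions of $\lambda$.
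\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the number of iterations needed to solve
\begin{equation}
\label{eq:primal}
\min_{\gamma\in\Gamma(\mu,\nu)}\ -\int\sca xy\,\dd\gamma(x,y)+\lambda\,\mathrm{KL}(\gamma\,|\,\mu\otimes\nu),
\end{equation}
where $\Gamma(\mu,\nu)$ is the set of couplings of two probability measures on $\R^d$. The cost $-\sca xy$ has the same optimal plans as $\frac12|x-y|^2$. We call $\lambda\ge0$ the \emph{temperature}. Throughout, $\mu$ has a log-concave density. Except in Theorem~\ref{thm:general}, the target is $\nu=\sum_{i=1}^N\nu_i\delta_{y_i}$ with $N\ge2$ and $\nu_{\min}=\min_i\nu_i>0$. The scale of the cost is given by any number $c_1>0$ such that
\begin{equation}
\label{eq:c1}
\max_{i,j}\int|\sca x{y_i-y_j}|\,\dd\mu(x)\le c_1 .
\end{equation}
For compact supports one can take for $c_1$ the oscillation $c_\infty$ of the cost.

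By duality, solving \eqref{eq:primal} amounts to maximizing over $\psi\in\R^N$ the semi-dual objective
\[
E_\lambda(\psi)=\sca\psi\nu-\Phi_\lambda(\psi),\qquad
\Phi_\lambda(\psi)=\int\lambda\log\sum_{j=1}^Ne^{(\sca x{y_j}+\psi_j)/\lambda}\,\dd\mu(x).
\]
For $\lambda=0$ the integrand is $\max_j(\sca x{y_j}+\psi_j)$. For $\lambda>0$ the maximizer $\psi_\lambda$ is unique up to an additive constant, and we shall see that it converges as $\lambda\to0$ to a maximizer $\psi_0$ of $E_0$. Errors are measured by $\osc v=\max_iv_i-\min_iv_i$. This is a strong criterion: it bounds the dual gap, $E_\lambda(\psi_\lambda)-E_\lambda(\psi)\le\osc{\psi-\psi_\lambda}$.

Write $m_\lambda=\nabla\Phi_\lambda$ and $H_\lambda=\nabla^2\Phi_\lambda$. \emph{Sinkhorn's algorithm} is the iteration
\begin{equation}
\label{eq:sinkhorn}
\psi\leftarrow\psi+\lambda\log\frac{\nu}{m_\lambda(\psi)} .
\end{equation}
It accesses the data only through the Gibbs kernel $(Ka)(x)=\sum_je^{\sca x{y_j}/\lambda}a_j$ and its adjoint $(K^*g)_i=\int e^{\sca x{y_i}/\lambda}g\,\dd\mu$. Indeed, with $a=e^{\psi/\lambda}$ and entrywise products,
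\[
m_\lambda(\psi)=a\,K^*\Big(\frac1{Ka}\Big),\qquad
\lambda H_\lambda(\psi)v=m_\lambda(\psi)\,v-a\,K^*\Big(\frac{K(av)}{(Ka)^2}\Big).
\]
We call \emph{pass} one evaluation of $m_\tau(\psi)$ and $H_\tau(\psi)v$, for a temperature $\tau>0$ and vectors $\psi,v$ of our choice. A pass uses as many kernel applications as two iterations of \eqref{eq:sinkhorn}.

The weakness of Sinkhorn's algorithm is that it slows down at low temperature. The classical contraction argument bounds the number of iterations by an exponential of $c_\infty/\lambda$. For log-concave $\mu$, Chizat, Delalande and Va\v{s}kevi\v{c}ius \cite{CDV} reduced this to $O((1+c_\infty/\lambda)\log(1/\eps))$, and they showed on a Gaussian example that the factor $1/\lambda$ is really present. This settles the speed of \eqref{eq:sinkhorn}. It leaves open whether a power of $1/\lambda$ must be paid by every method built from the same cheap operations.

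We prove that it need not be. In the same setting, the number of passes can be bounded independently of $\lambda$.

\begin{theorem}
\label{thm:discrete}
Let $\mu$ have a log-concave density on $\R^d$ and let $\nu$ be finitely supported. For every $\lambda\in[0,c_1]$ and $\eps\in(0,c_1]$, a deterministic algorithm returns $\psi$ with $\osc{\psi-\psi_\lambda}\le\eps$ after at most
\[
C\Big(d+\log\frac{c_1}{\nu_{\min}\,\eps}\Big)^8
\]
passes, with $O(N)$ further operations per pass. The constant $C$ is universal. If $\mu$ is Gaussian, the bound holds with $d$ replaced by $1$.
\end{theorem}

The atoms enter only through a logarithm, so arbitrary targets can be treated by quantization. For a bounded function $\phi$ on $\spt\,\mu$ let $\phi^{c,\lambda}(y)=-\lambda\log\int e^{(\phi(x)+\sca xy)/\lambda}\dd\mu(x)$, read as the usual $c$-transform when $\lambda=0$. The value of \eqref{eq:primal} is then $\sup_\phi\{\int\phi\,\dd\mu+\int\phi^{c,\lambda}\dd\nu\}$.

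\begin{theorem}
\label{thm:general}
Let $\mu$ have a log-concave density, let $\nu$ be any probability measure, and suppose that both are supported in the unit ball. For every $\lambda\in[0,1]$ and $\eps\in(0,1]$, an $\eps$-optimal dual potential $\phi$ is obtained from at most $C(d\log(2/\eps))^8$ passes on a quantization of $\nu$.
\end{theorem}

The algorithm uses the problem at a higher temperature to correct the errors that \eqref{eq:sinkhorn} removes slowly. The next theorem is the reason why this works. Put $d_*=1$ if $\mu$ is Gaussian and $d_*=d$ otherwise, and define
\begin{equation}
\label{eq:B}
B=B(\lambda)=d_*+\log\frac2{\nu_{\min}}+\log\Big(1+\frac{c_1}\lambda\Big)\ \ge 2 .
\end{equation}
Let $G_\lambda$ be the inverse of $H_\lambda(\psi_\lambda)$, acting on vectors with zero sum.

\begin{theorem}
\label{thm:stability}
For $0<\lambda\le\lambda'$ and every $r\in\R^N$ with zero sum,
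\begin{align}
\osc{\psi_{\lambda'}-\psi_\lambda}&\le240\,B(\lambda)^2\,(\lambda'-\lambda),\label{eq:lip-psi}\\
|\sca r{(G_{\lambda'}-G_\lambda)r}|&\le320\,B(\lambda)^2\,(\lambda'-\lambda)\sum_i\frac{r_i^2}{\nu_i}.\label{eq:lip-G}
\end{align}
\end{theorem}

For smooth data, $H_\lambda$ resembles a discretization of the linearized Monge--Amp\`ere operator with mesh size $h=\sqrt\lambda$. Then \eqref{eq:lip-G} is the analogue of the $O(h^2)$ error estimate on which multigrid theory is based. Such estimates normally need regular coefficients. Here they hold for every configuration of atoms.

\subsection{Comparison with related work}
\label{sec:related}

\emph{Sinkhorn's algorithm and first-order methods.} Without geometric assumptions one has exponential convergence with exponentially bad constants \cite{FL}, or sublinear rates \cite{AWR,DGK,Wang}. The contraction factor $1-\Theta(\lambda)$ of \cite{CDV} has been obtained in some unbounded settings in \cite{CCGT}. Over-relaxation improves it to $1-\Theta(\sqrt\lambda)$ near the solution \cite{TCDP,LRSU}; see \cite{ChenXu} for a recent accelerated scheme. For unregularized discrete problems, $\tilde O(1/\eps)$ passes over the cost matrix suffice \cite{JST}. Every bound on the number of kernel applications that we know of grows polynomially in one of $1/\lambda$, $1/\eps$ or $N$.

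\emph{Second-order methods.} The matrix scaling algorithms of \cite{CMTV,ALOW} take a number of Newton steps proportional to $\osc{\psi_\lambda}/\lambda$. The damped Newton method for semi-discrete transport converges globally \cite{KMT}, at a rate that deteriorates with the number and spacing of the atoms. Minimum-cost flow algorithms \cite{CKLPPS} solve an explicit discrete instance in time almost linear in the number of matrix entries. They need no geometry, but they work on individual entries and not through kernel applications, so their guarantee is of a different kind from ours.

\emph{Lowering the temperature.} Solving a sequence of problems with decreasing $\lambda$, known as $\eps$-scaling or annealing, is standard practice \cite{Schmitzer,Chizat}, also together with Newton's method \cite{KFJ}. Its analysis depends on how far the potential moves when $\lambda$ is halved. Schmitzer \cite{Schmitzer} bounds this by $O(\lambda N\log N)$ for general discrete problems with uniform weights. The semi-discrete estimates of \cite{ANS,Delalande} have a better order in $\lambda$, but their constants depend polynomially or worse on the configuration of atoms. Estimate \eqref{eq:lip-psi} gives $O(\lambda B^2)$. Earlier multiscale solvers \cite{Merigot,Schmitzer} coarsen the measures to obtain a good starting point. We keep the measures fixed and return to high temperatures at every step.

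\emph{Origin of the tools.} Our starting point is that the marginal $m_\lambda(\psi)$ is log-concave in $\psi$. This consequence of Pr\'ekopa's theorem is Proposition~5.2 of \cite{CDV}, and it is classical in discrete choice theory \cite{CN}. The idea of playing a concavity property of each cell against a quantity conserved by the partition comes from recent work on the stability of Brenier maps \cite{OpenAI}; see \cite{Ruan,WW} for log-concave sources. Lemma~\ref{lem:balayage} uses partial balayage \cite{GS} as a substitute for the Calder\'on--Zygmund decomposition, an idea we take from \cite{OSS}. Lemma~\ref{lem:cov} adds a parameter to arguments of \cite{FMW} and \cite{WKChen}. The analysis of the V-cycle follows \cite{BH,BPX}, and a hierarchy with no reduction in size also appears in the solver of \cite{PS}. The contributions of this paper are the two key propositions of Section~\ref{sec:main} and the algorithm that they justify.

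\subsection{Paper outline}
Section~\ref{sec:background} fixes notation and records elementary facts. Section~\ref{sec:main} describes the algorithm, states its guarantee, and derives it from two propositions. The first controls Newton's method in the oscillation norm and is proved in Section~\ref{sec:newton}. The second controls the dependence on the temperature and is proved in Section~\ref{sec:temperature}. The appendix contains two technical proofs and treats quadrature errors.

\section{Background and notation}
\label{sec:background}

\subsection{General conventions}
Potentials are taken modulo constants, and $\osc\cdot$ is a norm on this quotient. Its dual is the space $\R^N_0$ of vectors with zero sum, on which we use the $\ell^1$ norm $|\cdot|_1$. A symmetric linear map from one of these spaces to the other is identified with its quadratic form. For such maps, $|A|\preceq A'$ means $-A'\preceq A\preceq A'$. For a positive vector $m$ we write $D_mr=(r_i/m_i)_i$.

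We use Pr\'ekopa's theorem \cite{Prekopa}: if $F(x,z)\ge0$ is log-concave on $\R^d\times\R^k$, then $z\mapsto\int F(x,z)\,\dd x$ is log-concave. Log-concave measures have exponential moments, which justifies all differentiations under the integral sign below.

\subsection{Derivatives of the semi-dual objective}
Fix $\lambda>0$ and $\psi$, and omit them from the notation. Set
\[
p_i(x)=\frac{e^{(\sca x{y_i}+\psi_i)/\lambda}}{\sum_je^{(\sca x{y_j}+\psi_j)/\lambda}},\qquad \bar v(x)=\sum_jp_j(x)v_j .
\]
The plan associated with $\psi$ is $\sum_ip_i\mu\otimes\delta_{y_i}$. Primes denote derivatives along $t\mapsto\psi+tv$ at $t=0$. We have
\begin{equation}
\label{eq:logp}
(\log p_i)'=\frac{v_i-\bar v}\lambda,\qquad(\log p_i)''=-\frac{\Var_{p}(v)}{\lambda^2},
\end{equation}
and therefore
\begin{equation}
\label{eq:H}
m_i=\int p_i\,\dd\mu,\qquad m_i'=(Hv)_i=\frac1\lambda\sum_j(v_i-v_j)\int p_ip_j\,\dd\mu,\qquad \sca v{Hv}=\frac1\lambda\int\Var_p(v)\,\dd\mu .
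\end{equation}
So $H$ is the Laplacian of a complete graph with positive weights. It is invertible from potentials to $\R_0^N$, and $H\preceq\lambda^{-1}\diag(m)$. Every positive probability vector is equal to $m_\lambda(\psi)$ for exactly one potential $\psi$, because the corresponding semi-dual objective is strictly concave and coercive. By the implicit function theorem this potential depends smoothly on the vector and on $\lambda$. In particular $\psi_\lambda$ is characterized by $m_\lambda(\psi_\lambda)=\nu$.

If $\osc{\tilde\psi-\psi}\le\theta\lambda$, each $p_i$ changes by a factor in $[e^{-\theta},e^\theta]$. Since $\Var_p(v)=\min_a\sum_ip_i(v_i-a)^2$, it follows that
\begin{equation}
\label{eq:compare}
e^{-\theta}m(\psi)\le m(\tilde\psi)\le e^\theta m(\psi),\qquad e^{-\theta}H(\psi)\preceq H(\tilde\psi)\preceq e^\theta H(\psi).
\end{equation}
We write $Lv=D_mHv$, and $\nr\cdot_q$ is the norm of $L^q(m)$. Thus $|Hv|_1=\nr{Lv}_1\le\nr{Lv}_2$. The local counterpart of $B$ is
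\[
b=b(\lambda,\psi)=d_*+\log\frac1{m_{\min}}+\log\Big(1+\frac{c_1}\lambda\Big)\ \ge1,\qquad m_{\min}=\min_im_i .
\]
Note that $N2^{d_*}\le e^b$. By \eqref{eq:compare}, $b(\tau,\psi)\le B(\lambda)$ whenever $\tau\ge\lambda$ and $\osc{\psi-\psi_\tau}\le\tau/2$.

\subsection{Consequences of log-concavity}
The function $\log p_i$ is jointly concave in $(x,\psi)$. By Pr\'ekopa's theorem $\log m_i$ is concave in $\psi$, so the symmetric bilinear form $Q_i=-\nabla^2\log m_i$ is nonnegative. We abbreviate $Q_i(v)=Q_i(v,v)$. Since the derivative of $\log m_i$ in the direction $v$ is $(Lv)_i$,
\begin{equation}
\label{eq:d2m}
\nabla^2m_i[e,v]=m_i\big((Le)_i(Lv)_i-Q_i(e,v)\big).
\end{equation}
The total mass $\sum_im_i=1$ does not depend on $\psi$. Summing \eqref{eq:d2m} over $i$ gives the identity on which the paper rests:
\begin{equation}
\label{eq:bochner}
\sum_im_iQ_i(v)=\nr{Lv}_2^2 .
\end{equation}
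Hence $\nabla^2m[v,v]$ is the difference of two nonnegative vectors, each of mass $\nr{Lv}_2^2$. Pairing it with a vector $w$ yields
\begin{equation}
\label{eq:third}
|\nabla^3\Phi[v,v,w]|\le\osc w\,\nr{Lv}_2^2 .
\end{equation}
No factor $1/\lambda$ appears in this bound.

We also need a rough bound on $H^{-1}$, which will only be used inside logarithms. It is proved in Appendix~\ref{app:rough}.

\begin{lemma}
\label{lem:rough}
For all $v$ we have $\osc v\le\lambda e^{3b}\nr{Lv}_1$ and
\begin{equation}
\label{eq:norms}
4\lambda\sca v{Hv}\le\osc v^2\le\lambda e^{6b}\sca v{Hv}.
\end{equation}
\end{lemma}

\section{Main result: convergence in polylogarithmically many passes}
\label{sec:main}

Fix the target temperature $\lambda>0$, let $B=B(\lambda)$, and set
\[
J=\lceil12B\rceil,\quad M=\lceil5\cdot10^5B^3\rceil,\quad n=\lceil10^3B^2\rceil,\quad q=\lceil6B\rceil,\quad\eta=\frac1{500B},\quad\tau_0=2^J\lambda .
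\]
A \emph{ladder} is a list $(\tau_j,\psi^j)_{0\le j\le k}$ with $k\le J$, $\tau_0>\dots>\tau_k\ge\lambda$ and $\tau_{j-1}\le2\tau_j$. We write $m^j=m_{\tau_j}(\psi^j)$ and $H^j=H_{\tau_j}(\psi^j)$. The algorithm has three layers.

\medskip\noindent\textbf{V-cycle.} For $r\in\R_0^N$, a \emph{Sinkhorn step at level $j$} is the update
\[
v\leftarrow v+\tau_j\,\frac{r-H^jv}{m^j}.
\]
This is the linearization of \eqref{eq:sinkhorn} at temperature $\tau_j$, applied to the equation $H^jv=r$. Put $\V_0r=\tau_0r/m^0$. For $j\ge1$, compute $\V_jr$ as follows. Start from $v=0$ and make $n$ Sinkhorn steps at level $j$. Add $\V_{j-1}(r-H^jv)$ to $v$. Make $n$ more steps at level $j$ and return $v$.

\medskip\noindent\textbf{Newton step.} Put $r=\nu-m^k$. Starting from $v=0$, repeat $q$ times the update $v\leftarrow v+\V_k(r-H^kv)$. Return $\psi^k+v$.

\medskip\noindent\textbf{Cooling.} Set $\psi=\tau_0\log\nu$ and store $(\tau_0,\psi)$. For $l=1,\dots,JM$, do the following.
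\begin{enumerate}
\item Set $\tau=2^{-l/M}\tau_0$, and form a ladder from the stored pairs followed by $(\tau,\psi)$.
\item Replace $\psi$ by the result of the Newton step on this ladder.
\item If $M$ divides $l$ and $l<JM$, store $(\tau,\psi)$.
\end{enumerate}
The loop ends at $\tau=\lambda$. Any number $t\ge0$ of additional Newton steps can then be made at this temperature, with the same stored pairs.

\begin{theorem}
\label{thm:main}
Let $\mu$ have a log-concave density, let $\nu$ be finitely supported and let $\lambda>0$. After the cooling phase and $t$ additional Newton steps,
\[
\osc{\psi-\psi_\lambda}\le4^{-t}\lambda .
\]
The algorithm makes $O(B^8+B^4t)$ passes, performs $O(N)$ further operations per pass, and stores $O(B)$ vectors of $\R^N$.
\end{theorem}

The first two theorems of the introduction follow from this result and Theorem~\ref{thm:stability}.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
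For $\tau\le s$ we have $B(\tau)\le B(s)+\log(s/\tau)$, so that $\int_0^sB(\tau)^2\dd\tau\le3sB(s)^2$. By \eqref{eq:lip-psi}, the limit $\psi_0$ exists and
\[
\osc{\psi_s-\psi_\tau}\le720\,sB(s)^2\qquad\text{for }0\le\tau\le s .
\]
This limit maximizes $E_0$, because $0\le\Phi_\tau-\Phi_0\le\tau\log N$.

Let $\ell=d_*+\log(c_1/(\nu_{\min}\eps))$ and $s=10^{-6}\eps/\ell^2$. Then $B(s)\le\ell+\log(4\cdot10^6\ell^2)\le19\ell$, and the bound above is at most $\eps/2$. Apply Theorem~\ref{thm:main} at temperature $\max(\lambda,s)\le c_1$ with $t=\lceil\log(2c_1/\eps)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Project $\nu$ onto an $\eps/8$-net of the unit ball with $N\le(17/\eps)^d$ points. Mix the result with the uniform measure on the net, giving the latter weight $\eps/16$. We obtain $\hat\nu$ with $W_1(\nu,\hat\nu)\le\eps/4$ and $\hat\nu_{\min}\ge\eps/(16N)$. Apply Theorem~\ref{thm:discrete} to $\hat\nu$ with $c_1=2$ and accuracy $\eps/2$, and put $\phi(x)=-\lambda\log\sum_je^{(\sca x{y_j}+\psi_j)/\lambda}$, read as a limit if $\lambda=0$.

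The map $\psi\mapsto\phi$ and the dual objective are both $1$-Lipschitz for the oscillation norm. Hence $\phi$ is $\eps/2$-optimal for $\hat\nu$. Every $(c,\lambda)$-transform is $1$-Lipschitz in $y$, so the dual objectives for $\nu$ and $\hat\nu$ differ by at most $\eps/4$ everywhere.
\end{proof}

\begin{remark}
By \eqref{eq:compare}, the plan associated with the output of Theorem~\ref{thm:main} has a density in $[e^{-4^{-t}},e^{4^{-t}}]$ with respect to the optimal plan.
\end{remark}

\begin{remark}
As in \cite{CDV}, we count kernel applications and treat integrals against $\mu$ as exact. Appendix~\ref{app:quadrature} shows that $\mu$ may be replaced by any sufficiently accurate discrete measure, which need not be log-concave. The cost of a single pass depends on this quadrature and is not the subject of the paper.
\end{remark}

\begin{remark}
We have not optimized the exponent $8$ or the numerical constants, and we make no claim about the practical speed of the algorithm with these parameters. Log-concavity is used in an essential way. We do not know whether Theorem~\ref{thm:discrete} holds for densities that are only bounded above and below, nor whether $d$ can be removed for all log-concave sources.
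\end{remark}

\subsection{Proof of Theorems~\ref{thm:stability} and~\ref{thm:main}}

The proof uses two propositions, valid at every $\lambda>0$ and every $\psi$. The first is an affine-invariant Lipschitz condition for Newton's method in the sense of \cite{DH}. It is important that it holds in the oscillation norm, because this is the norm in which \eqref{eq:compare} keeps the Hessian stable.

\begin{proposition}
\label{prop:newton}
For all $e,\tilde e\in\R^N$,
\[
\osc{H^{-1}\nabla^2m[e,\tilde e]}\le\frac{24\,b}\lambda\,\osc e\,\osc{\tilde e}.
\]
\end{proposition}

The second describes the effect of changing the temperature while $\psi$ stays fixed.

\begin{proposition}
\label{prop:temperature}
For all $v\in\R^N$,
\[
\osc{H^{-1}\partial_\lambda m}\le240\,b^2\qquad\text{and}\qquad|\sca v{(\partial_\lambda H)v}|\le80\,b\,\nr{Lv}_2^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
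Differentiating $m_\tau(\psi_\tau)=\nu$ gives $\dot\psi_\tau=-H^{-1}\partial_\tau m$. For $\tau\ge\lambda$ we have $b(\tau,\psi_\tau)\le B$, so $\osc{\dot\psi_\tau}\le240B^2$. This proves \eqref{eq:lip-psi}.

Next let $v=G_\tau r$, so that $\nr{Lv}_2^2=\sum_ir_i^2/\nu_i$. Then
\[
\frac{\dd}{\dd\tau}\sca r{G_\tau r}=-\sca v{(\partial_\tau H)v}-\nabla^3\Phi[v,v,\dot\psi_\tau].
\]
By Proposition~\ref{prop:temperature} and \eqref{eq:third}, the right-hand side is at most $(80B+240B^2)\nr{Lv}_2^2$ in absolute value. This proves \eqref{eq:lip-G}.
\end{proof}

We now analyze the three layers of the algorithm. At the highest temperature the problem is almost trivial; the following lemma is proved in Appendix~\ref{app:hot}.

\begin{lemma}
\label{lem:hot}
We have $\osc{\tau_0\log\nu-\psi_{\tau_0}}\le\eta\tau_0/2$ and $G_{\tau_0}\preceq\frac{10}9\tau_0D_\nu$.
\end{lemma}

Call a ladder \emph{accurate} if $\osc{\psi^j-\psi_{\tau_j}}\le\eta\tau_j$ for all $j$. By \eqref{eq:compare}, an accurate ladder satisfies, with room to spare,
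\begin{equation}
\label{eq:admissible}
e^{-2\eta}\nu\le m^j\le e^{2\eta}\nu,\qquad e^{-2\eta}G_{\tau_j}\preceq(H^j)^{-1}\preceq e^{2\eta}G_{\tau_j},\qquad H^j\preceq\tau_j^{-1}\diag(m^j).
\end{equation}

\begin{lemma}
\label{lem:vcycle}
If \eqref{eq:admissible} holds for $0\le j\le k$, then $\V_k$ is symmetric and $|(H^k)^{-1}-\V_k|\preceq\frac12(H^k)^{-1}$.
\end{lemma}

\begin{proof}
Write $G^j=(H^j)^{-1}$ and $A^j=\tau_jD_{m^j}$. The last condition in \eqref{eq:admissible} gives $A^j\preceq G^j$. Let $\delta_j=\frac14+8\eta j$. Since $j\le J\le13B$, we have $\delta_j\le\frac12$. We prove by induction that $\V_j$ is symmetric and $|G^j-\V_j|\preceq\delta_jG^j$.

For $j=0$ we have $\V_0=A^0$, and Lemma~\ref{lem:hot} gives $A^0\preceq G^0\preceq\frac{10}9e^{4\eta}A^0\preceq\frac43A^0$.

Let $j\ge1$. From \eqref{eq:lip-G}, \eqref{eq:admissible} and $\tau_{j-1}-\tau_j\le\tau_j$,
\[
e^{-4\eta}G^j-320B^2A^j\preceq G^{j-1}\preceq e^{4\eta}\big(G^j+320B^2A^j\big).
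\]
Together with the induction hypothesis and $\eta\le10^{-3}$, this gives
\begin{equation}
\label{eq:coarse}
|G^j-\V_{j-1}|\preceq\delta_jG^j+500B^2A^j .
\end{equation}
A Sinkhorn step multiplies the error $G^jr-v$ by $P=I-A^jH^j$, and the correction multiplies it by $I-\V_{j-1}H^j$. Since $PG^j=G^jP^\top$, we get
\[
G^j-\V_j=P^n\,(G^j-\V_{j-1})\,(P^\top)^n .
\]
In particular $\V_j$ is symmetric. Take a basis of $\R_0^N$ that is orthonormal for $G^j$ and in which $A^j$ is diagonal, with entries $s\in(0,1]$. In this basis $P^\top$ is diagonal with entries $1-s$. By \eqref{eq:coarse}, $\pm(G^j-\V_j)$ is bounded above by the diagonal form with entries
\[
(1-s)^{2n}(\delta_j+500B^2s)\le\delta_j\,(1-s)^{2n}(1+2ns)\le\delta_j .
\]
Here we used $2n\delta_j\ge500B^2$.
\end{proof}

\begin{lemma}
\label{lem:step}
On an accurate ladder, the Newton step returns $\psi^+$ with $\osc{\psi^+-\psi_{\tau_k}}\le\frac14\osc{\psi^k-\psi_{\tau_k}}$.
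\end{lemma}

\begin{proof}
Write $\tau=\tau_k$, $e=\psi_\tau-\psi^k$ and $H(s)=H_\tau(\psi^k+se)$. Along this segment $b\le B$. The exact Newton direction is
\[
v^*=H(0)^{-1}(\nu-m^k)=\int_0^1T(s)e\,\dd s,\qquad T(s)=H(0)^{-1}H(s).
\]
We have $\dot T=TH^{-1}\dot H$. By Proposition~\ref{prop:newton}, the operator norm of $H^{-1}\dot H$ for $\osc\cdot$ is at most $24B\eta=0.048$. Gr\"onwall's inequality bounds the norm of $T(s)-I$ by $e^{0.048}-1\le\frac1{20}$. Thus $\osc{v^*-e}\le\frac1{20}\osc e$.

By Lemma~\ref{lem:vcycle}, each of the $q$ updates at least halves $v-v^*$ in the norm $\sca\cdot{H^k\cdot}^{1/2}$. By \eqref{eq:norms}, the final $v$ satisfies
\begin{equation}
\label{eq:inner}
\osc{v-v^*}\le\tfrac12e^{3B}2^{-q}\osc{v^*}\le\tfrac1{20}\osc{v^*}.
\end{equation}
Adding the two bounds gives $\osc{v-e}\le\frac18\osc e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that $\osc{\psi-\psi_\tau}\le\eta\tau/2$ after each round of the cooling phase. Initially this is Lemma~\ref{lem:hot}. Suppose that it holds up to temperature $\tau$, and let $\tau'=2^{-1/M}\tau\ge(1-1/M)\tau$. By \eqref{eq:lip-psi},
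\[
\osc{\psi-\psi_{\tau'}}\le\frac{\eta\tau}2+\frac{240B^2\tau}M\le\frac{3\eta\tau}4\le\eta\tau'.
\]
The next ladder is therefore accurate, and Lemma~\ref{lem:step} restores the claim. The same lemma shows that each additional step divides the error by at least $4$.

A V-cycle makes $O(nJ)=O(B^3)$ passes, and a Newton step makes $O(B^4)$. There are $JM+t=O(B^4+t)$ Newton steps. The stored pairs and the recursion each hold $O(J)$ vectors.
\end{proof}

\section{Estimates in the oscillation norm (Proof of Proposition~\ref{prop:newton})}
\label{sec:newton}

Identity \eqref{eq:bochner} gives estimates in $L^2(m)$. We turn them into uniform estimates by testing against nonnegative vectors with small support. For $v\ge0$ define
\[
\spt\,v=\{i:v_i>0\},\qquad\N(v)=\nr{Lv}_1+m(\spt\,v)^{1/2}\,\nr{Lv}_2 .
\]

\begin{lemma}
\label{lem:balayage}
Let $F\in\R^N_0$ satisfy $|\sca Fv|\le A\,\N(v)$ for all $v\ge0$. Then $\osc{H^{-1}F}\le24\,b\,A$.
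\end{lemma}

\begin{proof}
Let $w$ be a representative of $H^{-1}F$. For $s\ge1$ let $W(s)$ be the maximum of $\sca w\rho$ over probability vectors $\rho\le sm$. Then $W(1)=\sca wm$, and $W(s)=\max_iw_i$ for $s\ge1/m_{\min}$. We show that $W(2s)\le W(s)+4A$.

Let $\rho\le2sm$ be a probability vector. Let $\tilde\rho$ minimize $\sca{\rho-\tilde\rho}{H^{-1}(\rho-\tilde\rho)}$ under the constraints $\tilde\rho\le sm$ and $\sum_i\tilde\rho_i=1$; no sign is imposed. The optimality conditions provide a vector $v\ge0$ such that
\[
Hv=\rho-\tilde\rho,\qquad\tilde\rho_i=sm_i\quad\text{for }i\in\spt\,v .
\]
If $v_i=0$ then $(Hv)_i\le0$ by \eqref{eq:H}, so $0\le\rho_i\le\tilde\rho_i\le sm_i$. Hence $\tilde\rho$ is a probability vector, and
\[
m(\spt\,v)\le1/s,\qquad\nr{Lv}_\infty\le s,\qquad\nr{Lv}_1\le2 .
\]
It follows that $\nr{Lv}_2^2\le2s$ and $\N(v)\le2+\sqrt2\le4$. Therefore
\[
\sca w\rho=\sca w{\tilde\rho}+\sca Fv\le W(s)+4A,
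\]
as claimed.

Iterating, $\max_iw_i-\sca wm\le4A\lceil\log_2(1/m_{\min})\rceil\le12Ab$, where we used $m_{\min}\le\frac12$. The same bound holds for $-w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:newton}]
Let $v\ge0$. We bound $\nabla^2m_i[e,v]$ separately on and off the support of $v$.

By \eqref{eq:logp}, $|(Le)_i|\le\osc e/\lambda$. Moreover, under the probability measure $p_i\mu/m_i$, the number $Q_i(e)$ is the mean of $\lambda^{-2}\Var_p(e)$ minus the variance of $\bar e/\lambda$. So $Q_i(e)\le\osc e^2/\lambda^2$. We use \eqref{eq:d2m}, the Cauchy--Schwarz inequality for $Q_i$ and then for the sum, and \eqref{eq:bochner}:
\begin{align*}
\sum_{i\in\spt\,v}|\nabla^2m_i[e,v]|&\le\frac{\osc e}\lambda\sum_{i\in\spt\,v}m_i\Big(|(Lv)_i|+Q_i(v)^{1/2}\Big)\\
&\le\frac{\osc e}\lambda\Big(\sum_{i\in\spt\,v}|(Hv)_i|+m(\spt\,v)^{1/2}\nr{Lv}_2\Big).
\end{align*}
If $v_i=0$, we use instead the explicit formula
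\[
\nabla^2m_i[e,v]=\frac1{\lambda^2}\int p_i\Big((e_i-\bar e)(v_i-\bar v)-\sum_jp_j(e_j-\bar e)v_j\Big)\dd\mu .
\]
Since $v\ge0$ and $v_i=0$, it gives
\[
|\nabla^2m_i[e,v]|\le\frac{2\osc e}{\lambda^2}\int p_i\bar v\,\dd\mu=\frac{2\osc e}\lambda\,|(Hv)_i| .
\]
Altogether $|\nabla^2m[e,v]|_1\le2\lambda^{-1}\osc e\,\N(v)$. The vector $\nabla^2m[e,v]$ has zero sum and $\nabla^3\Phi$ is symmetric, so
\[
|\sca{\nabla^2m[e,\tilde e]}v|=|\sca{\nabla^2m[e,v]}{\tilde e}|\le\lambda^{-1}\osc e\,\osc{\tilde e}\,\N(v).
\]
Lemma~\ref{lem:balayage} concludes the proof.
\end{proof}

\section{Dependence on the temperature (Proof of Proposition~\ref{prop:temperature})}
\label{sec:temperature}

\subsection{The entropy of the cells}
We first write $\mu=e^{-V}\sigma$ with $V\ge0$ convex and $\sigma$ log-concave. If $\mu$ is Gaussian, take $\sigma=\mu$ and $V=0$. Otherwise, let $\sigma$ be the multiple of Lebesgue measure for which $\inf V=0$; integrals are then taken over $\{V<\infty\}$. In both cases
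\begin{equation}
\label{eq:half}
\int e^{-V/2}\dd\sigma\le2^{d_*}.
\end{equation}
In the second case this follows by integrating $e^{-V(x)/2}\le e^{V(x_0)/2}e^{-V((x+x_0)/2)}$ and letting $V(x_0)\to0$.

Define
\[
f_i=p_ie^{-V}\le1,\qquad S_i=\int f_i\log f_i\,\dd\sigma,\qquad S=\sum_iS_i .
\]
Each $f_i$ is jointly log-concave in $(x,\psi)$, with $\int f_i\,\dd\sigma=m_i$ and $\int f_i^{1/2}\dd\sigma\le2^{d_*}$. The derivatives of $\log f_i$ in $\psi$ are given by \eqref{eq:logp}. A direct computation shows that
\[
\partial_\lambda\Phi=-\sum_i\int p_i\log p_i\,\dd\mu=-S-\int V\dd\mu .
\]
The last term does not depend on $\psi$, hence
\begin{equation}
\label{eq:dlambda}
\sca{\partial_\lambda m}v=-S',\qquad\sca v{(\partial_\lambda H)v}=-S''.
\end{equation}
Let $\E_i$, $\Var_i$ and $\Cov_i$ refer to the probability measure $f_i\sigma/m_i$. By Jensen's inequality,
\begin{equation}
\label{eq:Si}
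0\le-\frac{S_i}{m_i}\le2\log\E_if_i^{-1/2}\le2\log\frac{2^{d_*}}{m_i}\le2b .
\end{equation}

The next lemma says that the entropy of a cell cannot change quickly unless the logarithm of its mass is strongly concave.

\begin{lemma}
\label{lem:cov}
For all $i$ and $v$ we have $\Cov_i\big(\log f_i,(\log f_i)'\big)^2\le2b\,Q_i(v)$. Consequently,
\begin{equation}
\label{eq:Siprime}
|S_i'|\le3b\,|m_i'|+m_i\sqrt{2b\,Q_i(v)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $g(x,t)$ be $\log f_i(x)$ at the potential $\psi+tv$. This is a concave function of $(x,t)$. We construct a concave function $\Gamma(s,t)$ whose second derivatives at $(1,0)$ satisfy
\begin{equation}
\label{eq:Gamma}
\Gamma_{tt}=-Q_i(v),\qquad\Gamma_{st}=\Cov_i\big(\log f_i,(\log f_i)'\big),\qquad\Gamma_{ss}\ge-2b .
\end{equation}
The first assertion is then the inequality $\Gamma_{st}^2\le\Gamma_{ss}\Gamma_{tt}$.

\emph{General case.} The perspective function $(x,t,s)\mapsto s\,g(x/s,t/s)$ is concave for $s>0$. By Pr\'ekopa's theorem, so is
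\[
\Gamma(s,t)=\log\int e^{s\,g(x/s,t/s)}\dd\sigma(x)=d\log s+\log\int e^{s\,g(x,t/s)}\dd\sigma(x).
\]
We have $\Gamma(1,t)=\log m_i(\psi+tv)$. Also, $\Gamma_t(s,0)$ is the mean of $(\log f_i)'$ under the probability measure proportional to $f_i^s\sigma$. These two facts give the identities in \eqref{eq:Gamma}. Finally $\Gamma_{ss}=-d+\Var_i(\log f_i)\ge-b$.

\emph{Gaussian case.} After an affine change of variable, $\mu$ is the law at time $1$ of a standard Brownian motion $W$, and $g$ is smooth and Lipschitz. For a Lipschitz function $F$, the Bou\'e--Dupuis--Borell formula \cite{BD,Borell} states that
\[
\log\E e^{F(W_1)}=\sup_u\E\Big[F\Big(W_1+\int_0^1u_r\,\dd r\Big)-\frac12\int_0^1|u_r|^2\dd r\Big],
\]
where $u$ ranges over square-integrable progressively measurable processes. Hence
\[
\Gamma(s,t):=\frac1s\log\int e^{s\,g(x,t)}\dd\mu(x)=\sup_u\E\Big[g\Big(W_1+\int_0^1u_r\,\dd r,\ t\Big)-\frac1{2s}\int_0^1|u_r|^2\dd r\Big].
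\]
The expectation is jointly concave in $(u,s,t)$, so $\Gamma$ is concave. The two identities in \eqref{eq:Gamma} hold for the same reasons as before. Since $\log f_i\le0$,
\[
\Gamma_{ss}=\Var_i(\log f_i)-2\E_i\log f_i+2\log m_i\ge2\log m_i\ge-2b .
\]

To obtain \eqref{eq:Siprime}, write
\[
S_i'=\int(1+\log f_i)f_i'\,\dd\sigma=\Big(1+\frac{S_i}{m_i}\Big)m_i'+m_i\Cov_i\big(\log f_i,(\log f_i)'\big)
\]
and use \eqref{eq:Si}.
\end{proof}

Below we put $\kappa=\osc v/\lambda$. By \eqref{eq:logp} and Lemma~\ref{lem:rough},
\begin{equation}
\label{eq:kappa}
|(\log f_i)'|\le\kappa,\qquad|(\log f_i)''|\le\kappa^2,\qquad\kappa\le e^{3b}\nr{Lv}_1\le e^{3b}\nr{Lv}_2 .
\end{equation}

\subsection{Proof of the first estimate}
Let $v\ge0$. On the support of $v$, \eqref{eq:Siprime} and \eqref{eq:bochner} give
\[
\sum_{i\in\spt\,v}|S_i'|\le3b\sum_{i\in\spt\,v}|m_i'|+\sqrt{2b}\;m(\spt\,v)^{1/2}\nr{Lv}_2 .
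\]
If $v_i=0$ then $f_i'=-f_i\bar v/\lambda\le0$, and so $\int|f_i'|\,\dd\sigma=|m_i'|$. The inequality $z\le e^{z/2}$ with $z=-\log f_i-8b$ yields $|\log f_i|\le8b+e^{-4b}f_i^{-1/2}$. Therefore
\[
|S_i'|\le(1+8b)|m_i'|+\kappa\,e^{-4b}2^{d_*}.
\]
By \eqref{eq:kappa} and $N2^{d_*}\le e^b$, the last terms add up to at most $\nr{Lv}_1$. Thus $|S'|\le10b\,\N(v)$. In view of \eqref{eq:dlambda}, Lemma~\ref{lem:balayage} gives $\osc{H^{-1}\partial_\lambda m}\le240b^2$.

\subsection{Proof of the second estimate}
Now let $v$ be arbitrary. We apply Pr\'ekopa's theorem to two modifications of $f_i$, one for each sign of $S''$. Suppose that $z\mapsto\log\Theta(e^z)$ is concave and nondecreasing on $(-\infty,0]$. Then $\Theta(f_i)$ is log-concave in $(x,\psi)$, so $M_i=\int\Theta(f_i)\,\dd\sigma$ is log-concave in $\psi$. Hence
\begin{equation}
\label{eq:M}
\sum_iM_i''\le\sum_i\frac{(M_i')^2}{M_i}.
\end{equation}
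In the definitions of $\Theta$ below, $b$ is frozen at its value at $\psi$. We shall use
\[
\sum_im_i''=0,\qquad\sum_i\frac{(m_i')^2}{m_i}=\sum_im_iQ_i(v)=\nr{Lv}_2^2 .
\]

\medskip\noindent\textbf{Lower bound on $S''$.} Take $\Theta(f)=f(b-\log f)$. It is admissible because $z+\log(b-z)$ is concave and nondecreasing for $z\le0$. Here $M_i=bm_i-S_i\ge bm_i$, and $|M_i'|\le4b|m_i'|+m_i\sqrt{2bQ_i(v)}$ by \eqref{eq:Siprime}. So \eqref{eq:M} gives
\[
-S''\le\frac2b\,(16b^2+2b)\,\nr{Lv}_2^2\le36\,b\,\nr{Lv}_2^2 .
\]

\medskip\noindent\textbf{Upper bound on $S''$.} Let $\omega(z)=\log(1+e^z)$. This function is increasing and log-concave, and it satisfies
\[
\omega(z)=z+\omega(-z),\qquad0\le\ddot\omega(z)\le\dot\omega(z)\le\omega(z)\le e^{z/2}.
\]
Take $\Theta(f)=f\,\omega(14b+\log f)$, which is admissible. Then
\[
M_i=14b\,m_i+S_i+R_i,\qquad R_i=\int h(\log f_i)\,\dd\sigma,\qquad h(z)=e^z\omega(-14b-z).
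\]
The properties of $\omega$ imply $|\dot h|\le h$, $|\ddot h|\le h$ and $0\le h(z)\le e^{-7b}e^{z/2}$. With \eqref{eq:half} and \eqref{eq:kappa} we get
\[
|R_i'|\le\kappa\,e^{-7b}2^{d_*},\qquad|R_i''|\le2\kappa^2e^{-7b}2^{d_*}.
\]
Since $2^{d_*}N\le2^{d_*}/m_{\min}\le e^b$, it follows that
\[
\sum_i|R_i''|\le2\nr{Lv}_2^2,\qquad\sum_i\frac{(R_i')^2}{m_i}\le\nr{Lv}_2^2 .
\]
By \eqref{eq:Si} we have $M_i\ge12b\,m_i$, and by \eqref{eq:Siprime},
\[
|M_i'|\le17b|m_i'|+m_i\sqrt{2bQ_i(v)}+|R_i'| .
\]
Inequality \eqref{eq:M} now gives
\[
S''=\sum_iM_i''-\sum_iR_i''\le\Big(\frac3{12b}(289b^2+2b+1)+2\Big)\nr{Lv}_2^2\le75\,b\,\nr{Lv}_2^2 .
\]
By \eqref{eq:dlambda}, the two bounds prove the second estimate of Proposition~\ref{prop:temperature}.\hfill\qed

\appendix

\section{Proofs of technical results}

\subsection{Proof of Lemma~\ref{lem:rough}}
\label{app:rough}

We first show that every potential satisfies
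\begin{equation}
\label{eq:apriori}
\osc\psi\le\frac{c_1+\lambda}{m_{\min}} .
\end{equation}
Let $\Delta=\psi_i-\psi_j$ and $Z=\sca x{y_j-y_i}$. Since $p_j\le\min(1,e^{(Z-\Delta)/\lambda})$, we have
\[
\Delta p_j=Zp_j+(\Delta-Z)p_j\le|Z|+\lambda .
\]
Integrating gives $\Delta\,m_j\le c_1+\lambda$, which proves \eqref{eq:apriori}.

Now let $j$ be an index where $v$ is minimal. Define a probability vector $\tilde m$ by
\[
\tilde m_j=\frac{m_j}2,\qquad\tilde m_i=\Big(1+\frac{m_j}{2(1-m_j)}\Big)m_i\quad(i\ne j).
\]
Let $\psi+w$ be the potential with marginal $\tilde m$. By \eqref{eq:apriori}, $\osc w\le3(c_1+\lambda)/m_{\min}$. By concavity of $\log m_i$,
\[
(Lw)_i\ge\log\frac{\tilde m_i}{m_i}\ge\log\Big(1+\frac{m_j}2\Big)\ge\frac{m_{\min}}3\qquad(i\ne j).
\]
With $\alpha=3\nr{Lv}_\infty/m_{\min}$, the vector $z=v-\alpha w$ thus satisfies $(Lz)_i\le0$ for $i\ne j$. If $z$ is not constant, then $Lz>0$ at each of its maxima by \eqref{eq:H}. So in all cases $z$ attains its maximum at $j$, and
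\[
\osc v\le\alpha\osc w\le\frac{9(c_1+\lambda)}{m_{\min}^2}\nr{Lv}_\infty\le\frac{9(c_1+\lambda)}{m_{\min}^3}\nr{Lv}_1\le\lambda e^{3b}\nr{Lv}_1 .
\]
The first inequality in \eqref{eq:norms} follows from \eqref{eq:H}. For the second, $H\preceq\lambda^{-1}\diag(m)$ gives $\nr{Lv}_1^2\le\nr{Lv}_2^2\le\lambda^{-1}\sca v{Hv}$.\hfill\qed

\subsection{Proof of Lemma~\ref{lem:hot}}
\label{app:hot}

Work at temperature $\tau_0$ and at the potential $\psi=\tau_0\log\nu$. Then $p_i(x)$ is proportional to $\nu_ie^{z_i}$, where $z_i=\sca x{y_i}/\tau_0$. Differentiating along $s\mapsto sz$ shows that $|p(x)-\nu|_1\le\osc z\le\sum_i|z_i-z_1|$. Consequently,
\[
|m-\nu|_1\le\int|p-\nu|_1\,\dd\mu\le\frac{Nc_1}{\tau_0}\le e^B2^{-J}\le e^{-7B}.
\]
Every vector on the segment from $m$ to $\nu$ has entries at least $\nu_{\min}/2$, so $b\le B$ at the corresponding potentials. The derivative of the potential with respect to the marginal is $H^{-1}$. Integrating Lemma~\ref{lem:rough} along the segment gives
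\[
\osc{\psi-\psi_{\tau_0}}\le e^{-4B}\tau_0\le\eta\tau_0/2 .
\]

Next, $\Var_p(v)\ge\Var_\nu(v)-|p-\nu|_1\osc v^2$, and $\osc v^2\le2\Var_\nu(v)/\nu_{\min}\le e^B\Var_\nu(v)$. By \eqref{eq:H} and \eqref{eq:compare},
\[
\tau_0\sca v{H_{\tau_0}(\psi_{\tau_0})v}\ge e^{-\eta}(1-e^{-6B})\Var_\nu(v)\ge\tfrac9{10}\Var_\nu(v).
\]
The inverse of the form $\Var_\nu$ is $D_\nu$, so this is the second assertion.\hfill\qed

\section{Convergence with approximate integrals}
\label{app:quadrature}

Let $\hat\mu$ be any probability measure, and suppose that all passes are computed with $\hat\mu$ in place of $\mu$.

\begin{proposition}
\label{prop:quadrature}
Let $\theta\in(0,1]$. Assume that $|\int p_ip_j\,\dd(\hat\mu-\mu)|\le\theta e^{-13B}$ for all $i,j$, all potentials and all temperatures $\tau\ge\lambda$. Then the algorithm of Section~\ref{sec:main} returns $\psi$ with $\osc{\psi-\psi_\lambda}\le(4^{-t}+\theta)\lambda$.
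\end{proposition}

The functions $p_ip_j$ are Lipschitz with constant $2\,\mathrm{diam}(\spt\,\nu)/\lambda$. The assumption therefore holds as soon as $W_1(\hat\mu,\mu)$ is small enough, for instance for a fine grid.

\begin{proof}
Let hats denote quantities computed with $\hat\mu$, and put $\zeta=\theta e^{-11B}$. From \eqref{eq:H}, $m_i=\sum_j\int p_ip_j\,\dd\mu$ and $N^2\le e^{2B}$, we obtain
\[
|\hat m-m|_1\le\zeta,\qquad|(\hat H-H)v|_1\le\frac\zeta\tau\osc v,\qquad|\sca v{(\hat H-H)v}|\le\frac\zeta\tau\osc v^2 .
\]
Consider an accurate ladder. By \eqref{eq:norms}, at each level $\hat m$ and $\hat H$ are within a factor $e^{\pm\eta}$ of $m$ and $H$. Also $\hat H\preceq\tau^{-1}\diag(\hat m)$. So they satisfy \eqref{eq:admissible}, and Lemma~\ref{lem:vcycle} applies to them.

Keep the notation of Lemma~\ref{lem:step}, and let $\hat v^*=\hat H^{-1}(\nu-\hat m)$ at the last level. Then
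\[
H(\hat v^*-v^*)=m-\hat m+(H-\hat H)\hat v^* .
\]
Lemma~\ref{lem:rough} gives $\osc{\hat v^*-v^*}\le e^{3B}\zeta(\tau+\osc{\hat v^*})$. Since $\osc{v^*}\le2\eta\tau$, this implies $\osc{\hat v^*-v^*}\le2\theta e^{-8B}\tau$. As in \eqref{eq:inner}, the computed direction satisfies $\osc{v-\hat v^*}\le\frac1{20}e^\eta\osc{\hat v^*}$. Hence
\[
\osc{v-e}\le\tfrac14\osc e+3\theta e^{-8B}\tau\le\tfrac14\osc e+\tfrac14\theta\eta\tau .
\]
This is at most $\eta\tau/2$, so the induction in the proof of Theorem~\ref{thm:main} is unchanged. Iterating the last inequality $t$ times at $\tau=\lambda$ gives the result.
\end{proof}

\end{document}
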